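\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Explicit balanced words in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15}

\begin{document}
\begin{abstract}
A word in $\{0,1\}^{\Z^2}$ is balanced if translating a rectangle changes
the number of $1$'s in it by a uniformly bounded amount. Bhattacharya,
answering a question of Berth\'e and Tijdeman, proved that every
$a\in[0,1]$ is the density of such a word. We give a short proof by
writing the word down: for $0<a\le 1/2$, put a $1$ at $(m,n)$ exactly when
$m+n$ is a difference of two consecutive terms of the sequence
$\lfloor j^2/(2a)\rfloor$, $j\in\Z$.
\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge 1$. A word $w\in\{0,1\}^{\Z^d}$ is {\it $k$-balanced} if the
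number of $1$'s that it has in a rectangle changes by at most $k$ under
every translation of the rectangle. As in \cite{BT} and \cite{B},
{\it balanced} means $k$-balanced for some $k$.

In dimension one, the Sturmian words of Morse and Hedlund \cite{MH} are
$1$-balanced and realize every irrational density in $(0,1)$. Berth\'e and
Tijdeman \cite{BT} found that irrational densities are impossible for
$1$-balanced words when $d\ge 2$, and asked whether they are possible for
balanced words (see also \cite[Conjecture 2]{V}). Bhattacharya \cite{B}
showed that for $d=2$ all densities occur. We give a simpler proof of his
theorem, in an explicit form.

\begin{theorem}\label{main}
Every $a\in[0,1]$ is the density of a balanced word in
$\{0,1\}^{\Z^2}$. For $0<a\le 1/2$ one such word is given by
\[
w(m,n)=1 \iff
m+n=\Big\lfloor\frac{j^2}{2a}\Big\rfloor-
\Big\lfloor\frac{(j-1)^2}{2a}\Big\rfloor
\quad\text{for some } j\in\Z .
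\]
\end{theorem}

For every $a\in[1/4,3/4]$ the proof yields a $5$-balanced word. The
constant stated in \cite{B}, for $a$ near $1/2$, is $33$.

From \cite{B} we take the idea of using words that depend only on $m+n$.
It reduces the problem to finding a binary sequence that differs from the
constant $a$ by the second difference of a bounded sequence. In \cite{B}
that sequence comes from an orbit of a piecewise affine map of the plane.
The orbit is bounded by a case analysis of its excursions, and is then
extended to negative times by reflection. The same one dimensional problem
arises in signal processing, as the stability of second order one-bit
sigma-delta quantization. One-sided solutions can therefore also be drawn
from Daubechies and DeVore \cite{DD}, Y{\i}lmaz \cite{Y} or G\"unt\"urk
\cite{G}. The shortest such argument known to us is G\"unt\"urk's (see also
\cite[Section 2]{DGK}). It designs a linear filter with small
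$\ell^1$ norm and prescribed moments, bounds a feedback recursion by
induction, and factors the filter to recover the bounded sequence. These
methods allow variable inputs, and those of \cite{DD} and \cite{G} allow
differences of any order. Theorem \ref{main} needs neither, and our proof
has no recursion, no stability argument and no extension step.

The obvious closed formula to try is the second difference of
$\lfloor at^2/2\rfloor$, a sequence of the kind studied by Arnoux and
Mauduit \cite{AM}. Its only defect is that its values need not lie in
$\{0,1\}$. Our observation is that one should instead round the Legendre
transform $j^2/(2a)$ of the parabola $at^2/2$. Rounding then affects only
the positions of the $1$'s, and these are too far apart to collide.

\section{Density and second differences}
A {\it rectangle} in $\Z^2$ is a set
$R=\{(m,n)\in\Z^2 : p\le m<p',\ q\le n<q'\}$ with integers $p<p'$ and
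$q<q'$. We write $|R|$ for its cardinality and $|w|_R$ for the number of
$1$'s of the word $w$ in $R$. The word has {\it density} $a$ if
$|w|_R/|R|\to a$ as $|R|\to\infty$. For $f:\Z\to\R$ we put
\[
\Delta^2f(t)=f(t+1)-2f(t)+f(t-1).
\]
The following lemma is the case $d=2$ of the reduction in
\cite[Section 2]{B}. Its proof is a telescoping sum.

\begin{lemma}\label{telescope}
Suppose that $v:\Z\to\{0,1\}$ satisfies $v=a+\Delta^2f$, where any two
values of $f$ differ by less than $L$. Then the word $w(m,n)=v(m+n)$ is
balanced and has density $a$. More precisely,
$\big||w|_R-a|R|\big|<2L$ for every rectangle $R$.
\end{lemma}

\begin{proof}
Put $D(t)=f(t)-f(t-1)$, so that $v(t)-a=D(t+1)-D(t)$. Summing first over
$n$ and then over $m$ gives
\begin{align*}
|w|_R-a|R| &= \sum_{m=p}^{p'-1}\big(D(m+q')-D(m+q)\big)\\
&= \big(f(p'+q'-1)-f(p+q'-1)\big)\\
&\qquad-\big(f(p'+q-1)-f(p+q-1)\big),
\end{align*}
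which has absolute value less than $2L$. Dividing by $|R|$ shows that the
density is $a$. If $R'$ is a translate of $R$, then $|R'|=|R|$, so $|w|_R$
and $|w|_{R'}$ differ by less than $4L$.
\end{proof}

\section{Two dimensional words of every density}
Fix $a$ with $0<a\le 1/2$. For $j\in\Z$ let
\[
b_j=\Big\lfloor\frac{j^2}{2a}\Big\rfloor,\qquad s_j=b_j-b_{j-1},
\]
and let $v:\Z\to\{0,1\}$ be the indicator function of $\{s_j:j\in\Z\}$.

\begin{theorem}\label{parabola}
There is a function $f:\Z\to[-\frac{1}{8a},1)$ with $v=a+\Delta^2f$.
\end{theorem}

\begin{proof}
The integers $s_j$ are strictly increasing, because
$x-1<\lfloor x\rfloor\le x$ gives
\[
s_{j+1}-s_j=b_{j+1}-2b_j+b_{j-1}>\frac1a-2\ge 0 .
\]
For $t\in\Z$ define
\[
F(t)=\max_{j\in\Z}\,(jt-b_j),\qquad f(t)=F(t)-\frac{at^2}{2}.
\]
The term with index $j$ minus the term with index $j-1$ equals $t-s_j$.
So the maximum exists, and $F(t)=jt-b_j$ for $s_j\le t\le s_{j+1}$. Thus
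$F$ is piecewise linear, and its slope goes up by $1$ at each $s_j$ and
changes nowhere else. This says that $\Delta^2F=v$, and hence
$\Delta^2f=v-a$.

Completing the square, we get
\[
f(t)=\max_{j\in\Z}\left(\Big(\frac{j^2}{2a}-b_j\Big)
-\frac{(j-at)^2}{2a}\right).
\]
Since $0\le j^2/(2a)-b_j<1$, every term is less than $1$, and a term with
$|j-at|\le 1/2$ is at least $-1/(8a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<a\le 1/2$, the word in the statement is $v(m+n)$. By Theorem
\ref{parabola}, Lemma \ref{telescope} applies to it with $L=1+1/(8a)$.
For $a=0$ take the zero word. For $a>1/2$ exchange the two symbols in the
word of density $1-a$.
\end{proof}

Finally, if $1/4\le a\le 1/2$ then $4L\le 6$. The numbers of $1$'s in a
rectangle and in its translate are then integers differing by less than
$6$, so the word is $5$-balanced. Exchanging the symbols gives the same
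for $1/2\le a\le 3/4$.

\end{document}
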